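\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\nor}{\operatorname{nor}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\res}{\mathbin{\llcorner}}

\title{A short proof of the kinematic formulas for WDC sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu, Pokorn\'y and Rataj proved that the kinematic formulas of a Riemannian isotropic space hold for weakly regular sublevel sets of differences of convex functions. We give a simpler proof. The key dimension estimate, a sharpening of the Ewald--Larman--Rogers theorem, is proved from scratch by exchanging summands in a Minkowski sum, without the cap covering theorem. The integral formula is obtained from Fubini's theorem and smoothing, without slicing theory.
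\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $(M,G)$ be a Riemannian isotropic space. Thus $M$ is a connected Riemannian $d$-manifold, and $G$ is a Lie group of isometries, with compact stabilizers, that acts transitively on the unit sphere bundle $SM$. The Haar measure $d\gamma$ is normalized to project to the Riemannian volume. As in \cite{FPR}, we take $M$ oriented and $G$ orientation preserving. (Otherwise, twist all forms and currents by the orientation bundle of $M$; the proof is unchanged.) We identify $T^*M$ with $TM$, write $\pi$ for the projection to $M$, and put $\nu(\xi)=\xi/|\xi|$. Functions on $M$ are also regarded as functions on $TM$. Both $TM$ and $SM$ carry the Sasaki metric.

A function on $M$ is \emph{DC} if it is locally, in coordinates, a difference of two convex functions. This does not depend on the coordinates \cite{Ha}. We write $\partial f(x)$ for the Clarke gradient and $\partial f\subset TM$ for its graph. Recall from \cite{Cl} that $\partial f$ is closed and locally bounded, that $\partial f(x)$ is convex and contains $0$ at a minimum point, and that $\partial(f\pm g)(x)\subset\partial f(x)\pm\partial g(x)$. For convex $f$ it is the usual subdifferential.

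A DC function $f\ge0$ is an \emph{aura} for $A=f^{-1}(0)$ if there are no sequences $x_i\notin A$ and $\xi_i\in\partial f(x_i)$ with $x_i\to x\in A$ and $|\xi_i|\to0$. A set is \emph{WDC} if it has an aura. Equivalently, it is a sublevel set of a DC function at a weakly regular value.

A DC function $f$ has a \emph{differential cycle} $\D(f)$, a $d$-current in $TM$ that generalizes the graph of $\nabla f$. The \emph{normal cycle} of a compact set $A$ with aura $f$ is
\begin{equation}\label{eq:N}
N(A)=\nu_*\,\partial\bigl(\D(f)\res\pi^{-1}A\bigr).
\end{equation}
These are the definitions of \cite{FPR}; Section~\ref{s:cycles} justifies them. For a $G$-invariant $(d-1)$-form $\beta$ on $SM$ and a bounded Borel function $\phi$ on $M$, put
\[
\Phi_\beta(A,\phi)=N(A)(\phi\beta),\qquad \vol(A,\phi)=\int_A\phi .
\]
Let $\beta_1,\dots,\beta_\ell$ be a basis of the invariant $(d-1)$-forms, and let $\mathcal C^G$ be the span of $\vol$ and the $\Phi_{\beta_i}$. Write $\psi_\gamma=\psi\circ\gamma^{-1}$.

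\begin{thm}[{\cite[Theorem B]{FPR}}]\label{t:main}\
\begin{enumerate}
\item If $A,B\subset M$ are WDC, then $A\cap\gamma B$ is WDC for almost every $\gamma\in G$.
\item For every invariant $(d-1)$-form $\beta$ there are constants $c_{ij}$ such that, for all compact WDC sets $A,B$ and all bounded Borel functions $\phi,\psi$,
\begin{equation}\label{eq:main}
\begin{split}
\int_G\Phi_\beta(A\cap\gamma B,\phi\psi_\gamma)\,d\gamma
={}&\sum_{i,j}c_{ij}\,\Phi_{\beta_i}(A,\phi)\,\Phi_{\beta_j}(B,\psi)\\
&+\vol(A,\phi)\,\Phi_\beta(B,\psi)+\Phi_\beta(A,\phi)\vol(B,\psi).
\end{split}
\end{equation}
The integral converges absolutely. Consequently there is a linear map $\mathsf K:\mathcal C^G\to\mathcal C^G\otimes\mathcal C^G$ with
$\int_G\Phi(A\cap\gamma B,\phi\psi_\gamma)\,d\gamma=\mathsf K(\Phi)(A,\phi;B,\psi)$.
\end{enumerate}
\end{thm}

\subsection{Previous work}
Federer \cite{Fe59} proved \eqref{eq:main} for sets of positive reach in $\R^d$. Fu treated isotropic spaces in \cite{Fu90} and developed the method of auras in \cite{Fu94}. Pokorn\'y and Rataj \cite{PR} constructed the normal cycle of a WDC set. Theorem~\ref{t:main} is due to Fu, Pokorn\'y and Rataj \cite{FPR}, and theirs is the only earlier proof I know. Pokorn\'y's extension to unions of WDC sets \cite{Po} uses it as an input. Cohen-Steiner and Commaret \cite{CC} recently approximated compact WDC sets in $\R^d$ by smooth domains whose normal cycles have bounded mass; we do not need that result.

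The proof in \cite{FPR} has two substantial parts. The first is a bound on the Minkowski content of $\partial f$. It starts from the cap covering theorem and a further covering lemma of Ewald, Larman and Rogers \cite[Lemmas 5 and 7]{ELR}, and then analyses the bases, difference bodies and normals of the caps. The second computes $N(A\cap\gamma B)$ by Federer--Fleming slicing. It uses an addition theorem for Monge--Amp\`ere functions and a connecting current in a bundle over $SM\times SM$, and it keeps track of orientations on $G$ and several fibre products.

\subsection{What is new}
We replace both parts.
\begin{itemize}
\item The content bound (Lemma~\ref{l:cover}) gets a complete elementary proof of less than a page. We keep from \cite{ELR} the idea of packing Macbeath regions \cite{Ma}, but use no result of that paper and no caps. The new observation is that the Macbeath region of a point of a Minkowski sum controls each summand separately. This follows by taking two midpoints.
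\item For smooth \emph{functions}, the kinematic formula is Fubini's theorem together with the identity $\exp(S+S')=\exp S\exp S'$ for double forms. It passes to DC functions by dominated convergence (Proposition~\ref{p:fun}) and to sets by dilation. There is no slicing, connecting current or sign computation, and the kinematic formula for smooth sets is not assumed.
\end{itemize}
The use of $f+g\circ\gamma^{-1}$ as an aura, the dimension count in Section~\ref{s:generic} and the idea of dilating differential cycles come from \cite{Fu94,FPR}. We prove what we need of them, and no result of \cite{FPR} is used.

Besides textbook facts, we cite only results that enter the definition of $N(A)$. These are Fu's uniqueness and support theorems for $\D(f)$, and the fact that in $\R^d$ the current \eqref{eq:N} does not depend on the aura \cite{PR}. The last fact serves only to make the notation $N(A)$ unambiguous.

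\subsection{Haar measure}
The group $G$ is unimodular. Indeed, given $\gamma\in G$ and $o\in M$, some $\gamma'\in G$ reverses a geodesic segment from $o$ to $\gamma o$. Then $\gamma^{-1}\gamma'$ and $\gamma'^2$ lie in the compact stabilizer of $o$, so the modular function is $1$ at $\gamma$.

It follows that $\gamma\mapsto\gamma v$ pushes $d\gamma$ to the same multiple of the volume of $SM$ for every $v\in SM$. It also follows that, for every $x\in M$,
\begin{equation}\label{eq:haar}
\int_GF\,d\gamma=\int_M\int_{G_{x,y}}F\,d\gamma_{x,y}\,dy,
\end{equation}
where $d\gamma_{x,y}$ is the invariant probability measure on the compact coset $G_{x,y}=\{\gamma:\gamma y=x\}$.

\section{The covering lemma}\label{s:cover}

Call a set \emph{$m$-thin} if it can be covered by $O(\eps^{-m})$ balls of radius $\eps$ as $\eps\to0$. In Euclidean space this means that its upper $m$-dimensional Minkowski content is finite. Thinness passes to subsets, finite unions and Lipschitz images. Taking products of $\eps$-separated sets shows that, for a nondegenerate interval $I$,
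\begin{equation}\label{eq:interval}
X\times I\text{ is $m$-thin}\quad\Longrightarrow\quad X\text{ is $(m-1)$-thin}.
\end{equation}

Let $P,Q\subset\R^n$ be nonempty, compact and convex. Call $(p,q,u)$ a \emph{support triple} if $|u|=1$ and the points $p\in P$, $q\in Q$ maximize $\langle\cdot,u\rangle$ on $P$, $Q$ respectively.

\begin{lem}\label{l:cover}
The set $\Sigma(P,Q)=\{(p-q,u):(p,q,u)\text{ is a support triple}\}$ is $(n-1)$-thin.
\end{lem}

\begin{proof}
Let $\B$ be the closed unit ball and $K=P+Q+\B$. Fix $0<\eps\le\frac12$ and put $s=1-\eps^2$. To each support triple attach a point of $K$ and its Macbeath region,
\[
x=p+q+su,\qquad R=\{z:\ x+z\in K\text{ and }x-z\in K\}.
\]
The set $R$ is convex and symmetric about $0$.

\emph{Step 1: packing.} The maximum of $\langle\cdot,u\rangle$ on $K$ is $\langle x,u\rangle+\eps^2$, so
\begin{equation}\label{eq:slab}
|\langle z,u\rangle|\le\eps^2\qquad(z\in R).
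\end{equation}
Hence $x+R$ lies in the shell $K\setminus\bigl(P+Q+(1-3\eps^2)\B\bigr)$. By Steiner's formula this shell has volume $O(\eps^2)$.

On the other hand, $R$ contains the lens $L=\{z:su\pm z\in\B\}$. The lens lies in $\sqrt2\,\eps\B$, and it contains $\pm\eps^2u$ and the disc of radius $\eps$ in $u^\perp$. So $|L|\ge c_n\eps^{n+1}$.

We can therefore choose a finite maximal family of support triples $(p_i,q_i,u_i)$ for which the sets $x_i+\frac13R_i$ are pairwise disjoint. It satisfies
\begin{equation}\label{eq:sum}
\sum_i|R_i|=O(\eps^2).
\end{equation}

\emph{Step 2: exchanging summands.} Take any support triple. By maximality, $x+\frac13z=x_i+\frac13z_i$ for some $i$, $z\in R$ and $z_i\in R_i$. Then
\[
2x_i-x=\tfrac12(x+z)+\tfrac12(x_i-z_i)\in K .
\]
Let $w$ be any one of the vectors $p-p_i$, $q-q_i$, $s(u-u_i)$. Exchanging the corresponding summands of $x$ and $x_i$ shows that $x_i+w\in K$ and $x-w\in K$. Hence $x_i+\frac12w\in K$ and
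\[
x_i-\tfrac12w=\tfrac12(x-w)+\tfrac12(2x_i-x)\in K .
\]
That is, $w\in2R_i$. The first two choices of $w$ give $p-q\in p_i-q_i+4R_i$. The third, with \eqref{eq:slab}, gives $|u-u_i|^2=2\langle u_i-u,u_i\rangle\le4\eps^2/s\le9\eps^2$. So
\[
\Sigma(P,Q)\subset\bigcup_i\,(p_i-q_i+4R_i)\times(u_i+3\eps\B).
\]

\emph{Step 3: counting.} Take a maximal family of disjoint translates of the lens $L_i$ with centres in $4R_i$. They lie in $5R_i$, so there are at most $5^n|R_i|/|L_i|$ of them. The translates of $2L_i\subset3\eps\B$ with the same centres cover $4R_i$. By \eqref{eq:sum}, $\Sigma(P,Q)$ is covered by $O(\eps^2/\eps^{n+1})$ balls of radius $5\eps$.
\end{proof}

The next step is the duality of Pavlica and Zaj\'\i\v cek \cite{PZ}.

\begin{cor}\label{c:graph}
If $f$ is DC, then the part of $\partial f$ over any compact subset of $M$ is $d$-thin.
\end{cor}

\begin{proof}
It suffices to work over a closed ball $E\subset\R^d$ near which $f=f_1-f_2$ with $f_1,f_2$ convex. Let $P_k\subset\R^{d+1}$ be the closed convex hull of the bounded set of points
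\[
\bigl(\xi,\langle\xi,x\rangle-f_k(x)\bigr),\qquad x\in E,\quad \xi\in\partial f_k(x).
\]
For $y\in E$, the scalar product of this point with $(y,-1)$ is $f_k(x)+\langle\xi,y-x\rangle\le f_k(y)$, with equality if $x=y$. So any $\xi_1\in\partial f_1(x)$ and $\xi_2\in\partial f_2(x)$ give a support triple with $u=(x,-1)/\sqrt{1+|x|^2}$. Now $x\in E$ is a Lipschitz function of $u$, and $\partial f(x)\subset\partial f_1(x)-\partial f_2(x)$. Hence the part of $\partial f$ over $E$ is a Lipschitz image of a subset of $\Sigma(P_1,P_2)$.
\end{proof}

\begin{rem}
The sharpened Ewald--Larman--Rogers theorem \cite[Theorem A]{FPR} also follows at once. For closed convex $K\subset\R^d$, let $T$ be the set of pairs $(v,u)$ of unit vectors such that $K$ contains a segment of direction $v$ in a supporting hyperplane with outer normal $u$. Let $T_k\subset T$ come from the segments of length at least $1/k$ in $K_k=K\cap k\B$. Then $(tv,u)\in\Sigma(K_k,K_k)$ for $(v,u)\in T_k$ and $\frac1{2k}\le t\le\frac1k$. By Lemma~\ref{l:cover} and \eqref{eq:interval}, $T_k$ is $(d-2)$-thin. So $T=\bigcup_kT_k$ has $\sigma$-finite $(d-2)$-dimensional Minkowski content.
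\end{rem}

\section{Generic intersections: proof of part (1)}\label{s:generic}

Let $f,g$ be auras for $A,B$, which need not be compact. For $r>0$ define the closed set
\[
\nor_rf=\{u\in SM:\ \pi u\in A,\ ru\in\partial f\}.
\]
For $x\in A$ the convex set $\partial f(x)$ contains $0$, so $\nor_rf$ increases as $r$ decreases. Put
\[
h_\gamma=f+g\circ\gamma^{-1},\qquad
Z=\{\gamma\in G:\ \nor_rf\cap(-\gamma\nor_rg)\ne\emptyset\text{ for some }r>0\}.
\]

\begin{prop}\label{p:generic}
The set $Z$ is null, and $h_\gamma$ is an aura for $A\cap\gamma B$ whenever $\gamma\notin Z$.
\end{prop}

\begin{proof}
Let $X\subset\nor_rf$ and $Y\subset\nor_rg$ be compact. Since $tX\subset\partial f$ for $r/2\le t\le r$, Corollary~\ref{c:graph} and \eqref{eq:interval} show that $X$ is $(d-1)$-thin. So is $Y$. Cover each by $O(\eps^{1-d})$ balls of radius $\eps$ in $SM$, with centres $u_i$ and $v_j$ respectively. If $X$ meets $-\gamma Y$, then $\gamma v_j$ is within $2\eps$ of $-u_i$ for some $i,j$. For each pair $(i,j)$ these $\gamma$ have measure $O(\eps^{2d-1})$, because $\dim SM=2d-1$. The total measure is $O(\eps)$, so $\{\gamma:X\cap(-\gamma Y)\ne\emptyset\}$ is null. Countably many such sets cover $Z$.

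The function $h_\gamma\ge0$ is DC and vanishes exactly on $A\cap\gamma B$. Suppose it is not an aura. Then there are points $x_i\notin A\cap\gamma B$ tending to some $x\in A\cap\gamma B$, and vectors $\xi_i\in\partial f(x_i)$, $\eta_i\in\partial g(\gamma^{-1}x_i)$, with $|\xi_i+\gamma\eta_i|\to0$. Along a subsequence, $\xi_i\to\xi\in\partial f(x)$ and $\eta_i\to\eta\in\partial g(\gamma^{-1}x)$, where $\xi=-\gamma\eta$. For infinitely many $i$ we have $x_i\notin A$, or for infinitely many $i$ we have $\gamma^{-1}x_i\notin B$. As $f$ and $g$ are auras, either case forces $|\xi|=|\eta|>0$. Hence $\gamma\in Z$.
\end{proof}

\section{Differential cycles and normal cycles}\label{s:cycles}

This section contains the background behind \eqref{eq:N}. Its two lemmas are essentially \cite[Theorem 1.1]{PR} and \cite[Proposition 1.3]{Fu94}, which \cite{FPR} quotes. We include short proofs.

Let $\alpha$ be the canonical $1$-form on $T^*M=TM$, and let $f$ be locally Lipschitz. Fu \cite{Fu89} proved that there is at most one locally integral $d$-current $\D(f)$ in $TM$ such that $\pi$ is proper on its support and
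\begin{equation}\label{eq:axioms}
\partial\D(f)=0,\qquad \D(f)\res d\alpha=0,\qquad
\D(f)(F\,\pi^*dx)=\int_MF(\nabla f(x))\,dx
\end{equation}
for all $F\in C_c(TM)$, where $dx$ is the volume form. He also proved that $\spt\D(f)\subset\partial f$ \cite[Theorem 2.2]{Fu89}. By uniqueness, $\D(f)$ depends locally on $f$, and for $t>0$ the current $\D(tf)$ is the image of $\D(f)$ under $\xi\mapsto t\xi$. For smooth $f$, it is the graph of $\nabla f$.

Call a family of smooth functions on $M$ \emph{tame} if its members can be written as $p-q$ with $p,q$ smooth and
\[
|\nabla p|,\ |\nabla q|\le L_E,\qquad \nabla^2p,\ \nabla^2q\ge-L_E
\]
on each compact $E\subset M$, where $L_E$ is common to the family.

\begin{lem}\label{l:tame}\
\begin{enumerate}
\item[(a)] The differential cycles of a tame family have uniformly bounded mass over each compact subset of $M$.
\item[(b)] If $(f_j)$ is tame, $f$ is locally Lipschitz and $\nabla f_j\to\nabla f$ almost everywhere, then $\D(f)$ exists and $\D(f_j)\to\D(f)$ weakly as measures.
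\item[(c)] Every DC function $f$ is the locally uniform limit of a sequence as in {\rm(b)}.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Work in a ball with compact closure in a chart. After adding a fixed multiple of $|x|^2$ to both $p$ and $q$, we may assume that they are convex there. Put $S=D^2p-D^2q$ and $H=I+D^2p+D^2q$. Since $I\le H$ and $-H\le S\le H$, the complex matrix $H^{-1/2}(I+iS)H^{-1/2}$ has norm at most $2$. So the area element of the graph of $D(p-q)$ is
\[
\sqrt{\det(I+S^2)}=|\det(I+iS)|\le2^d\det H .
\]
The integral of $\det H$ is the volume of the image of the injective map $x\mapsto x+Dp(x)+Dq(x)$, and this image is uniformly bounded.

(b) By (a) and the Federer--Fleming compactness theorem \cite[4.2.17]{Fe69}, every subsequence of $\D(f_j)$ has a further subsequence converging to a locally integral current. The gradients are locally bounded, so $\pi$ is proper on the support of the limit. The identities \eqref{eq:axioms} pass to the limit, the last by dominated convergence. By uniqueness, every such limit is $\D(f)$.

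(c) Take a locally finite partition of unity $(\chi_k)$ such that $f=p_k-q_k$ near the compact set $\spt\chi_k$, with $p_k,q_k$ convex in a chart. Let $p_{k,j},q_{k,j}$ be their mollifications. These are convex and bounded in $C^1$ near $\spt\chi_k$, they converge uniformly, and their gradients converge almost everywhere. Put $f_j=\sum_k\chi_kp_{k,j}-\sum_k\chi_kq_{k,j}$.
\end{proof}

Let $m(\sigma,u)=\sigma u$ for $\sigma>0$ and $u\in SM$, and let $z:M\to TM$ be the zero section. Define the conic current
\[
\widehat N(A)=z_*A+m_*\bigl((0,\infty)\times N(A)\bigr).
\]

\begin{lem}\label{l:cone}
Let $f$ be an aura for a compact set $A$. Then \eqref{eq:N} defines a current of finite mass, and for all sufficiently small $r>0$ and all $t>0$,
\begin{equation}\label{eq:cone}
\D(tf)\res\pi^{-1}A=\widehat N(A)\qquad\text{on }\{|\xi|<tr\}.
\end{equation}
On all of $TM$, both currents are supported in the closed cone $V_f=z(A)\cup m\bigl((0,\infty)\times\nor_{r/2}f\bigr)$.
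\end{lem}

\begin{proof}
We may take $t=1$. Put $T=\D(f)\res\pi^{-1}A$. For small $r$ there is an open $U\supset A$ such that $|\xi|\ge r$ on the part of $\partial f$ over $U\setminus A$. Thus $T=\D(f)$ on $\pi^{-1}U\cap\{|\xi|<r\}$. Hence $\partial T$ has compact support in $\{|\xi|\ge r\}$, and $N(A)=\nu_*\partial T$ is defined.

Take $f_j$ from Lemma~\ref{l:tame}(c). On the graph of $\nabla f_j$ we have $\alpha=df_j$, so Stokes' theorem gives
\[
\D(f_j)(e^{-kf_j}\alpha\wedge\theta)=k^{-1}\D(f_j)(e^{-kf_j}d\theta)
\]
for every test form $\theta$. Letting $j\to\infty$ and then $k\to\infty$, we get $T\res\alpha=0$. So almost every tangent plane of $T$ is Lagrangian and annihilated by $\alpha$. In the polar coordinates $(\sigma,u)$ we have $\alpha=d\alpha(\sigma\partial_\sigma,\cdot)$, so off the zero section such a plane contains $\partial_\sigma$. Therefore $T$ annihilates forms there that do not involve $d\sigma$.

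Up to such a form, a test form on $\{0<|\xi|<r\}$ is $d\sigma\wedge\theta_\sigma$, where the $\theta_\sigma$ are forms on $SM$. With $\Theta=\int_0^\sigma\theta_s\,ds$ we get
\[
T(d\sigma\wedge\theta_\sigma)=T(d\Theta)=\partial T(\Theta)=N(A)\Bigl(\int_0^r\theta_s\,ds\Bigr).
\]
This proves \eqref{eq:cone} off the zero section, and shows that $N(A)$ has finite mass. The part of the rectifiable current $T$ on the zero section is tangent to it. That part equals $z_*A$ by the last identity in \eqref{eq:axioms}, since $\nabla f=0$ almost everywhere on $A$.

Finally, $\spt T\subset\partial f\cap\pi^{-1}A$, so every $\xi\in\spt T$ with $|\xi|\ge r/2$ has $\nu(\xi)\in\nor_{r/2}f$. With \eqref{eq:cone} this gives $\spt N(A)\subset\nor_{r/2}f$, and the last assertion follows.
\end{proof}

\begin{rem}[Independence of the aura]
For proper auras on $\R^d$, the current \eqref{eq:N} depends only on $A$ \cite[Theorem 1.2 and Section 7]{PR}. (The dimension estimate used there, \cite[Proposition 7.1]{PR}, also follows from Corollary~\ref{c:graph}.) One passes to $M$ as in \cite{FPR}. Let $f,f'$ be auras for $A$, and let $b$ be an aura for a small ball centred at a point $x$. By Proposition~\ref{p:generic}, for some $\gamma$ near the identity both $f+b\circ\gamma^{-1}$ and $f'+b\circ\gamma^{-1}$ are auras for the same compact subset of a chart. Modified away from that set, they become proper auras on $\R^d$, so they define the same current. They agree with $f$ and $f'$ near $x$. Since \eqref{eq:N} is local and, read in the cosphere bundle, independent of the metric, $f$ and $f'$ define the same current near $x$.
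\end{rem}

\section{A kinematic formula for functions}\label{s:fun}

\subsection{Double forms}
Let $E=T_xM$. For every $\xi\in E$, the Levi-Civita connection splits $T_\xi TM$ into a horizontal and a vertical copy of $E$. We identify $\Lambda^dT_\xi TM$ with
\[
\mathcal A_x=\bigoplus_{k=0}^d\Lambda^kE\otimes\Lambda^kE
\qquad\text{by}\qquad
\lambda\otimes\lambda'\ \longleftrightarrow\ \lambda^{\rm vert}\wedge(\star\lambda')^{\rm hor},
\]
where $\star$ is the Hodge star. Taking the wedge product in each factor makes $\mathcal A_x$ a commutative algebra, the classical algebra of double forms. (A similar partial Hodge star is used in \cite{BF}.) Each $\gamma\in G$ induces an algebra isomorphism $\mathcal A_y\to\mathcal A_{\gamma y}$, which agrees with its action on $d$-vectors of $TM$.

Let $(e_i)$ be a positive orthonormal basis of $E$. The graph of a linear map $S:E\to E$ is spanned by the $d$-vector
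\[
[S]=\bigwedge_{i=1}^d\bigl(e_i^{\rm hor}+(Se_i)^{\rm vert}\bigr)
=\sum_{I\subset\{1,\dots,d\}}(\Lambda^{|I|}S)e_I\otimes e_I
=\exp\Bigl(\sum_iSe_i\otimes e_i\Bigr).
\]
Hence
\begin{equation}\label{eq:exp}
[S+S']=[S]\cdot[S'],\qquad[0]=1 .
\end{equation}
For smooth $f$ and a test form $\theta$, we have $\D(f)(\theta)=\int_M\theta_{\nabla f(x)}\bigl([\nabla^2f(x)]\bigr)\,dx$.

\subsection{The formula}
Fix a bounded smooth $d$-form $\omega$ on $TM$. We always write $x=\pi\xi$ and $y=\pi\eta$, and we put
\[
\mathcal P=\{(\xi,\eta,\gamma)\in TM\times TM\times G:\ \gamma y=x\}.
\]
Let $T=\vec T\,\|T\|$ and $T'=\vec T'\,\|T'\|$ be $d$-currents of locally finite mass in $TM$. Define a signed Radon measure on $\mathcal P$ by
\begin{equation}\label{eq:mu}
d\mu(T,T')=\omega_{\xi+\gamma\eta}\bigl(\vec T(\xi)\cdot\gamma\vec T'(\eta)\bigr)\;
d\gamma_{x,y}\;d\|T\|(\xi)\;d\|T'\|(\eta).
\end{equation}
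It is bilinear in $(T,T')$, and it commutes with restricting $T$ and $T'$ to Borel sets.

\begin{prop}\label{p:fun}
Let $f,g$ be DC, $h_\gamma=f+g\circ\gamma^{-1}$ and $\mu=\mu(\D(f),\D(g))$. For every bounded Borel function $F$ on $M\times G$ with compact support,
\begin{equation}\label{eq:fun}
\int_G\D(h_\gamma)\bigl(F(\cdot,\gamma)\,\omega\bigr)\,d\gamma=\int_{\mathcal P}F(x,\gamma)\,d\mu .
\end{equation}
Moreover, $|\mu|\{\gamma\in Z_0\}=0$ for every null set $Z_0\subset G$.
\end{prop}

\begin{proof}
Suppose first that $f,g$ are smooth. By \eqref{eq:exp}, with $y=\gamma^{-1}x$,
\begin{equation}\label{eq:point}
\omega_{\nabla h_\gamma(x)}\bigl([\nabla^2h_\gamma(x)]\bigr)
=\omega_{\nabla f(x)+\gamma\nabla g(y)}\bigl([\nabla^2f(x)]\cdot\gamma[\nabla^2g(y)]\bigr).
\end{equation}
Multiply by $F$, integrate over $M\times G$ and apply \eqref{eq:haar}. This gives \eqref{eq:fun}.

In general, take $f_j,g_j$ from Lemma~\ref{l:tame}(c), and form the corresponding $h_{j,\gamma}$ and $\mu_j$. The functions $h_{j,\gamma}$, with $\gamma$ in a compact set, form a tame family. By Lemma~\ref{l:tame}, $\D(h_{j,\gamma})\to\D(h_\gamma)$ for every $\gamma$, with local mass bounds that are uniform in $j$ and locally uniform in $\gamma$. So for continuous $F$ the left side of \eqref{eq:fun} passes to the limit by dominated convergence.

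Next, test \eqref{eq:mu} against a function in $C_c(\mathcal P)$ and integrate over $G_{x,y}$ first. The result is the pairing of the tensor-valued product measure $T\otimes T'$ with a fixed continuous, compactly supported field of bilinear forms on $TM\times TM$. Products of weakly convergent measures with locally bounded masses converge weakly, so $\mu_j\to\mu$ weakly. The gradients are locally bounded, so the measures $F\mu_j$ are supported in one compact set. Thus the right side of \eqref{eq:fun} also passes to the limit.

This proves \eqref{eq:fun} for continuous $F$. By the mass bounds and the monotone class theorem, the identity extends to Borel $F$, as does the measurability of the integrand on the left.

Finally, let $U\subset M$ and $W\subset G$ be open and relatively compact. Integrating the absolute value of \eqref{eq:point} and using the mass bounds gives
\[
|\mu_j|\{x\in U,\ \gamma\in O\}\le C_{U,W}\int_Od\gamma
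\]
for all open $O\subset W$. Total variation on open sets is weakly lower semicontinuous, so $\mu$ obeys the same bound. The last assertion follows by outer regularity of $d\gamma$.
\end{proof}

\section{From functions to sets: proof of part (2)}

Choose $\rho\in C_c^\infty(0,1)$ with $\int\rho=1$, and from now on take
\[
\omega=\rho(|\xi|)\,d|\xi|\wedge\nu^*\beta .
\]
This form is smooth, bounded, $G$-invariant and supported in $\{0<|\xi|<1\}$. For every compact WDC set $A$ it satisfies
\begin{equation}\label{eq:test}
\widehat N(A)(\phi\,\omega)=\Phi_\beta(A,\phi).
\end{equation}
Let $f,g$ be auras for compact sets $A,B$. We may assume that $\phi$ vanishes off $A$ and $\psi$ vanishes off $B$, since this changes neither side of \eqref{eq:main}. Define
\[
\mu_t=\phi(x)\psi(y)\,\mu\bigl(\D(tf),\D(tg)\bigr),\qquad
\mu_\infty=\phi(x)\psi(y)\,\mu\bigl(\widehat N(A),\widehat N(B)\bigr).
\]
We show that $\mu_\infty$ is finite and that both sides of \eqref{eq:main} equal $\mu_\infty(\mathcal P)$.

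\subsection{The right side}
Each of $\widehat N(A)$ and $\widehat N(B)$ is the sum of a part in the zero section and a cone. This splits $\mu_\infty$ into four terms. The two zero-section parts together contribute nothing, since $\omega$ vanishes on the zero section. The tangent $d$-vector of the zero section is $[0]=1$. So by \eqref{eq:test} and the invariance of $\omega$, the two mixed terms are finite measures with total values
\[
\vol(A,\phi)\,\Phi_\beta(B,\psi)\qquad\text{and}\qquad\Phi_\beta(A,\phi)\vol(B,\psi).
\]

It remains to treat the two cones. Let $u\in S_xM$, $v\in S_yM$, $a\in\Lambda^{d-1}T_uSM$ and $b\in\Lambda^{d-1}T_vSM$. Let $a_\sigma\in\mathcal A_x$ be the $d$-vector $m_*(\partial_\sigma\wedge a)$ at $\sigma u$, and define $b_\tau$ in the same way. Put
\begin{equation}\label{eq:kernel}
\kappa(a,b)=\int_{G_{x,y}}\int_0^\infty\!\!\int_0^\infty
\omega_{\sigma u+\tau\gamma v}(a_\sigma\cdot\gamma b_\tau)\,d\sigma\,d\tau\,d\gamma_{x,y}.
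\end{equation}

We claim that the integral of the absolute value is at most $C|a||b|$. The map $m_*$ sends $\partial_\sigma$ to $u^{\rm vert}$, fixes horizontal vectors, and multiplies vertical vectors by $\sigma$. Therefore
\[
a_\sigma=\sum_{k=1}^d\sigma^{k-1}a^{(k)},\qquad
a^{(k)}\in(u\wedge\Lambda^{k-1}E)\otimes\Lambda^kE,\qquad|a^{(k)}|\le|a|,
\]
and similarly for $b_\tau$. Let $\vartheta$ be the angle between $u$ and $\gamma v$. The product $a^{(k)}\cdot\gamma b^{(l)}$ vanishes if $k+l>d$, and it always contains the factor $u\wedge\gamma v$, whose norm is $\sin\vartheta$. So we may assume $d\ge2$ and $\sin\vartheta>0$, and then
\[
|a_\sigma\cdot\gamma b_\tau|\le C|a||b|\,(1+\sigma+\tau)^{d-2}\sin\vartheta .
\]
The integrand of \eqref{eq:kernel} vanishes outside the ellipse $|\sigma u+\tau\gamma v|\le1$. This ellipse has area $\pi/\sin\vartheta$, and on it $\sigma,\tau\le1/\sin\vartheta$. The integral of the absolute value over $(\sigma,\tau)$ is thus at most $C|a||b|(\sin\vartheta)^{2-d}$. By isotropy, $\gamma v$ is uniformly distributed on $S_xM$ under $d\gamma_{x,y}$, so $\vartheta$ has density proportional to $(\sin\vartheta)^{d-2}$. This proves the claim.

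Since $N(A)$ and $N(B)$ have finite mass, the fourth term of $\mu_\infty$ is finite. By Fubini's theorem its total value is
\[
\iint\phi(x)\psi(y)\,\kappa\bigl(a(u),b(v)\bigr)\,d\|N(A)\|(u)\,d\|N(B)\|(v),
\]
where $a(u)$ and $b(v)$ are the $(d-1)$-vector fields of $N(A)$ and $N(B)$.

The bilinear kernel $\kappa$ does not depend on $A$ or $B$. The substitution $\gamma\mapsto\gamma_0\gamma\gamma_1^{-1}$ in \eqref{eq:kernel} shows that $\kappa(\gamma_0a,\gamma_1b)=\kappa(a,b)$ for all $\gamma_0,\gamma_1\in G$. So $\kappa$ is an invariant form on the homogeneous space $SM$ in each variable separately, which means that $\kappa=\sum c_{ij}\,\beta_i\otimes\beta_j$ for some constants $c_{ij}$. Thus $\mu_\infty$ is finite, and $\mu_\infty(\mathcal P)$ is the right side of \eqref{eq:main}.

\subsection{The left side}
Choose $r$ so that Lemma~\ref{l:cone} applies to both $f$ and $g$. Then
\begin{equation}\label{eq:agree}
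\mu_t=\mu_\infty\qquad\text{on }\{|\xi|<tr,\ |\eta|<tr\}.
\end{equation}
These sets exhaust $\mathcal P$ as $t\to\infty$. By the last assertion of Proposition~\ref{p:fun}, the projection of the finite measure $\mu_\infty$ to $G$ is therefore absolutely continuous. Let $\delta\in L^1(G)$ be its density. It remains to show that
\begin{equation}\label{eq:density}
\delta(\gamma)=\Phi_\beta(A\cap\gamma B,\phi\psi_\gamma)\qquad\text{for almost every }\gamma .
\end{equation}

Let $Z$ be the null set of Proposition~\ref{p:generic}, and let $W\subset G\setminus Z$ be compact. Consider the points $(\xi,\eta,\gamma)\in\mathcal P$ with $\xi\in V_f$, $\eta\in V_g$ and $\gamma\in W$. By the definition of $Z$, at such a point $\xi+\gamma\eta=0$ only if $\xi$ and $\eta$ both vanish. By compactness and homogeneity, these points satisfy
\[
\max(|\xi|,|\eta|)\le C_W\,|\xi+\gamma\eta| .
\]
Now $\omega_{\xi+\gamma\eta}=0$ unless $|\xi+\gamma\eta|<1$. So by Lemma~\ref{l:cone}, the parts of $\mu_t$ and $\mu_\infty$ over $W$ are carried by $\{|\xi|,|\eta|\le C_W\}$. By \eqref{eq:agree}, they coincide as soon as $tr>C_W$.

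Apply \eqref{eq:fun} to $tf$, $tg$ and $F(x,\gamma)=\phi(x)\psi_\gamma(x)1_{W'}(\gamma)$, for all Borel sets $W'\subset W$. For every integer $t>C_W/r$ we obtain
\[
\delta(\gamma)=\D(th_\gamma)(\phi\psi_\gamma\,\omega)\qquad\text{for almost every }\gamma\in W .
\]
For each $\gamma\in W$, the function $h_\gamma$ is an aura for $A\cap\gamma B$, and $\phi\psi_\gamma$ vanishes off that set. By \eqref{eq:cone} and \eqref{eq:test}, the right side equals $\Phi_\beta(A\cap\gamma B,\phi\psi_\gamma)$ for all large $t$. This proves \eqref{eq:density} on $W$. Countably many such $W$ cover $G$ up to a null set, so \eqref{eq:density} holds. Integrating it over $G$ gives \eqref{eq:main}, with absolute convergence.

Finally, \eqref{eq:haar} gives $\int_G\vol(A\cap\gamma B,\phi\psi_\gamma)\,d\gamma=\vol(A,\phi)\vol(B,\psi)$. Choose a basis of $\mathcal C^G$ among $\vol$ and the $\Phi_{\beta_i}$. Define $\mathsf K$ on that basis by this identity and \eqref{eq:main}, and extend linearly. This completes the proof of Theorem~\ref{t:main}.\qed

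\end{document}
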